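\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}[1]{\|#1\|}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{The Extremal Function for Subdivisions in Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large average degree forces a subdivision of any given graph $H$, but the threshold is not known asymptotically, even when $H$ is complete. We determine this threshold in every hereditary class that does not contain all bipartite graphs. The result holds for every graph $H$, with an error that is negligible compared with the number of edges of $H$ once $H$ has large average degree. More precisely, we prove that in such a class no graph does asymptotically better than a complete bipartite graph. It follows that the average degree that forces a subdivision of $K_t$ in a hereditary class is either $o(t^2)$, or $(\frac18+o(1))t^2$, or at least $(\frac9{64}-o(1))t^2$, and we characterise the classes of each type. We also characterise the hereditary classes in which average degree $o(t^2)$ forces a subdivision of $K_{t,t}$.
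\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Mader \cite{Mader67} says that, for each graph $H$, large average degree forces a subdivision\footnote{Graphs are finite and simple, and have at least one vertex. We write $|G|$ and $\E{G}$ for the numbers of vertices and edges of $G$, and $d(G):=2\E{G}/|G|$. An \emph{$H$-subdivision} in $G$ consists of distinct \emph{branch vertices}, one for each vertex of $H$, and internally disjoint paths between them, one for each edge of $H$, with no branch vertex in their interiors.} of $H$. Let $d(t)$ be the threshold for $H=K_t$. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} proved that $d(t)\in\Theta(t^2)$.

Fiorini, Joret, Theis and Wood \cite{FJTW} asked for the least average degree that forces a \emph{small} minor, meaning one with $O(\log|G|)$ vertices. They also gave a bound for small subdivisions, and raised the case of an arbitrary graph $H$. Building on work of Shapira and Sudakov \cite{SS}, Montgomery \cite{Mont15} showed that for complete graphs smallness is asymptotically free, both for minors and for subdivisions. What remains is to find the threshold itself. For complete minors this was done by Thomason \cite{Thomason}. For subdivisions the best published bounds are
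\[
\big(\tfrac{9}{64}-o(1)\big)t^2\leq d(t)\leq\big(\tfrac{10}{23}+o(1)\big)t^2 .
\]
The upper bound is due to K\"uhn and Osthus \cite{KO}. The lower bound is due to \L uczak (see \cite{KS,KO}), and is conjectured to be tight \cite[Conjecture~2.2]{Mont26}.

The simplest obstruction is a lack of space in a complete bipartite graph. If two branch vertices lie on one side, then the path between them uses a vertex on the other side. In this way Jung \cite{Jung} showed that $d(t)\geq(\frac18-o(1))t^2$. For a general graph $H$, define
\[
\beta(H):=\sup\Big\{\frac{2ab}{a+b}: K_{a,b}\text{ contains no $H$-subdivision}\Big\},
\]
where $\sup\varnothing:=0$. Thus $\beta(H)$ is the best lower bound that complete bipartite graphs give. A graph is \emph{$F$-free} if it has no \emph{induced} subgraph isomorphic to $F$. Our main result says that this lower bound becomes asymptotically exact as soon as one bipartite graph is forbidden.

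\begin{theorem}\label{th:Main}
For every bipartite graph $F$ and real $\eps>0$ there is a constant $C$ such that, for every graph $H$, every $F$-free graph with average degree at least
\[
\beta(H)+\eps\E{H}+C|H|
\]
contains an $H$-subdivision. If $F$ is complete bipartite, then the term $\beta(H)$ can be omitted.
\end{theorem}

Note that $C$ does not depend on $H$, and that nothing is assumed about the order, the connectivity or the clique number of the host graph. The theorem can also be read as a statement about all graphs. If a graph with no $H$-subdivision beats the complete bipartite graphs by $\eps\E{H}$, and $d(H)$ is large in terms of $\eps$ and $f$, then it contains every bipartite graph on $f$ vertices as an induced subgraph.

A class of graphs $\mathcal G$ is \emph{hereditary} if it is closed under isomorphism and induced subgraphs. Let $d_{\mathcal G}(H)$ be the supremum of the average degrees of the graphs in $\mathcal G$ with no $H$-subdivision. If $\mathcal G$ omits some bipartite graph, then Theorem~\ref{th:Main} determines $d_{\mathcal G}(H)$ up to $o(\E{H})$ as $d(H)\to\infty$; see Corollary~\ref{cor:Formula}. For complete graphs we obtain the following trichotomy.

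\begin{theorem}\label{th:Trichotomy}
Let $\mathcal G$ be a hereditary class.
\begin{enumerate}
\item[(a)] If $\mathcal G$ omits some complete bipartite graph, then $d_{\mathcal G}(K_t)=o(t^2)$.
\item[(b)] If $\mathcal G$ contains all complete bipartite graphs but not all bipartite graphs, then $d_{\mathcal G}(K_t)=(\frac18+o(1))t^2$.
\item[(c)] If $\mathcal G$ contains all bipartite graphs, then $d_{\mathcal G}(K_t)\geq(\frac9{64}-o(1))t^2$.
\end{enumerate}
\end{theorem}

Part (c) is \L uczak's example, and the main content is part (b). It shows that Jung's constant $\frac18$ is the right answer for graphs of VC-dimension at most $k$ (for each $k\geq1$), for string graphs, and for graphs with no induced $k$-vertex path (for each $k\geq4$). Moreover, no hereditary class has a constant in $(0,\frac18)$ or in $(\frac18,\frac9{64})$. We emphasise that we do not settle the conjecture for unrestricted graphs. We prove its upper bound, with the best possible constant, in each hereditary class that omits a bipartite graph.

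Wood asked whether average degree $o(t^2)$ forces a $K_{t,t}$-subdivision. Im, Kim, Kim and Liu \cite{IKKL} observed that random graphs give a negative answer. We show that, within a hereditary class, the answer is positive if and only if the class omits some bipartite graph (Corollary~\ref{cor:Ktt}).

The proof of Theorem~\ref{th:Main} has three parts. Section~\ref{sec:Weighted} contains the main new idea, which is a sharp inequality for weighted graphs. It says that some clique on at most four vertices has as much usable space in its neighbourhoods as a complete bipartite graph of the same average degree. Section~\ref{sec:Small} deduces the theorem for well connected host graphs with $O(\E{H}+|H|)$ vertices. Section~\ref{sec:Large} shows that only such small host graphs matter. This last step (Theorem~\ref{th:Reduction}) needs no forbidden subgraph.

We end this introduction with three related lines of work.
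\begin{itemize}
\item Koml\'os and Szemer\'edi \cite{KS} introduced the strategy of reducing to a dense host graph and then applying the regularity lemma, which we follow. K\"uhn and Osthus \cite{KO} used it to prove that $\frac9{64}$ is the right constant for bipartite host graphs when average degree is replaced by connectivity. Im et al.\ \cite{IKKL} proved that a graph with average degree $\Omega(t^2)$ and no $K_t$-subdivision has a dense subgraph on $O(t^2)$ vertices. Theorem~\ref{th:Reduction} is a result of this type for every $H$. Its proof uses a recent theorem of Wang and Yang \cite{WY} on dense minors.

\item Liu and Montgomery \cite{LM} found much larger complete subdivisions in graphs with no $K_{s,s}$ as a subgraph, and Haslegrave, Kim and Liu \cite{HKL} obtained asymptotically tight bounds when $H$ is bipartite, has bounded degree and has small separators. In our setting the host graph may contain huge complete bipartite subgraphs, and $H$ may be dense.

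\item Myers \cite{Myers} proved that the extremal graphs for complete minors are built from quasi-random graphs, and Myers and Thomason \cite{MT} determined the extremal function for general dense minors. Theorem~\ref{th:Main} is a partial analogue for subdivisions: random-like pieces are needed to beat the obvious construction, for every $H$ of large average degree.
\end{itemize}

\section{Definitions and Notations}\label{sec:Defs}

We follow \cite{Diestel} for standard terminology. For a set $S$ of vertices, $e(S)$ is the number of edges with both ends in $S$, and $N(S):=\bigcup_{v\in S}N(v)$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. If $(A,B)$ and $(A',B')$ are separations, then so are the \emph{corners} $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$, and the sum of the two orders is unchanged.

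A \emph{$J$-model} in $G$ is a family of disjoint connected vertex sets, called \emph{branch sets}, one for each vertex of $J$, such that adjacent vertices of $J$ have adjacent branch sets. A set of $2k$ vertices is \emph{linked} if, however it is split into $k$ pairs, the pairs can be joined by disjoint paths.

We use the regularity and counting lemmas in their usual forms, and the following four theorems.

\begin{theorem}[Mader; see {\cite[Theorem~1.4.3]{Diestel}}]\label{th:Mader}
For each integer $k\geq1$, every graph $G$ with $d(G)\geq4k$ has a $(k+1)$-connected subgraph with average degree greater than $d(G)-2k$.
\end{theorem}

\begin{theorem}[Thomas and Wollan \cite{TW}]\label{th:TW}
In a $10k$-connected graph, every set of $2k$ vertices is linked.
\end{theorem}

\begin{theorem}[R\"odl \cite{Rodl}]\label{th:Rodl}
For every graph $F$ and $\zeta>0$ there is $\delta\in(0,1)$ such that every $F$-free graph $G$ has a set $X$ of at least $\delta|G|$ vertices that spans at most $\zeta\binom{|X|}2$ edges or at most $\zeta\binom{|X|}2$ non-edges.
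\end{theorem}

\begin{theorem}[Wang and Yang {\cite[Theorem~1.1]{WY}}]\label{th:WY}
For every $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. If $d(G)>0$, and every subgraph of $G$ with average degree at least $\alpha\,d(G)$ has at least $m$ vertices, then $G$ has a minor with average degree at least $c_\alpha\sqrt{m\,d(G)}$.
\end{theorem}

We now record some elementary facts about $\beta(H)$. Parts of a partition are allowed to be empty.

\begin{lemma}\label{lem:Split}
Let $p_1,p_2\geq0$ with $p_1+p_2=1$. Every graph $H$ has a vertex partition $U_1,U_2$ such that $e(U_i)\leq p_i^2\E{H}+3\sqrt{\E{H}\,|H|}$ for $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
Put each vertex in $U_i$ with probability $p_i$, independently. Then $e(U_i)$ has mean $p_i^2\E{H}$. Each edge meets at most $2|H|$ edges (counting itself), so the variance is at most $2\E{H}\,|H|$. By Chebyshev's inequality, each of the two bounds fails with probability at most $\frac29$.
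\end{proof}

Let $\tau(H)$ be the least number of edges whose deletion makes $H$ bipartite.

\begin{lemma}\label{lem:Beta}
Let $H$ be a graph.
\begin{enumerate}
\item[(a)] If $a_1,a_2$ are positive reals with $\frac{2a_1a_2}{a_1+a_2}>\beta(H)$, then $H$ has a vertex partition $U_1,U_2$ with $e(U_i)\leq a_i+1$ for $i\in\{1,2\}$.
\item[(b)] $\frac12\tau(H)-1\leq\beta(H)\leq2(\tau(H)+|H|)$.
\item[(c)] $\beta(H)\leq\frac14\E{H}+6\sqrt{\E{H}\,|H|}+2|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a complete bipartite graph with sides $A_1$ and $A_2$. Suppose that it contains an $H$-subdivision, and let $U_i$ consist of the vertices of $H$ whose branch vertices are not in $A_i$. Each edge inside $U_i$ uses up a vertex of $A_i$, so $e(U_i)\leq|A_i|$. Taking $|A_i|=\lceil a_i\rceil$ proves (a). Taking $|A_1|=|A_2|<\frac12\tau(H)$ proves the lower bound in (b).

Conversely, a partition with $e(U_i)+|H|\leq|A_i|$ for both $i$ gives an $H$-subdivision, in which each edge inside $U_1$ or $U_2$ is subdivided once. Let $h$ be the average degree of the complete bipartite graph. Then $|A_i|\geq\frac h2$, which proves the upper bound in (b).

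For (c), suppose that $h$ is at least the stated bound. Apply Lemma~\ref{lem:Split} with $p_i$ proportional to $\sqrt{|A_i|}$. Since $(\sqrt{|A_1|}+\sqrt{|A_2|})^2\geq4h$, we have $p_i^2\leq|A_i|/4h$. Hence
\[
|A_i|-p_i^2\E{H}\geq\tfrac12\big(h-\tfrac14\E{H}\big)\geq3\sqrt{\E{H}\,|H|}+|H|,
\]
and so $e(U_i)+|H|\leq|A_i|$.
\end{proof}

Since $\tau(K_t)=(\frac14+o(1))t^2$, parts (b) and (c) imply that
\begin{equation}\label{eq:BetaKt}
\beta(K_t)=\big(\tfrac18+o(1)\big)t^2 .
\end{equation}

\section{Weighted Graphs}\label{sec:Weighted}

In this section we solve an idealised form of the problem. A \emph{weighted graph} is a graph $R$ with a positive weight $w(x)$ on each vertex $x$. Represent the vertices by disjoint real intervals, where the interval of $x$ has length $w(x)$. Let $N_x$ be the union of the intervals of the neighbours of $x$. All sets of reals below are finite unions of intervals, and $|W|$ is the measure of $W$. Define
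\[
s(x):=|N_x|\qquad\text{and}\qquad d(R,w):=\frac{\sum_x w(x)s(x)}{\sum_x w(x)} .
\]
When the weights are integers, $d(R,w)$ is the average degree of the corresponding blow-up of $R$.

A \emph{frame} consists of disjoint sets $Q_1,Q_2$, each of one or two vertices, such that $Q_1\cup Q_2$ is a clique, together with pairwise disjoint sets $W_x\subseteq N_x$ for $x\in Q_1\cup Q_2$. The \emph{capacity} of $Q_i$ is
\[
\capa(Q_i):=\Big(\sum_{x\in Q_i}\sqrt{|W_x|}\Big)^2 .
\]
The branch vertices will be placed in the clique, and $W_x$ will hold the subdivision vertices for the edges with both ends at $x$. By Lemma~\ref{lem:Split}, the set $Q_i$ can then accommodate a part of $H$ with about $\capa(Q_i)$ edges. A frame is a \emph{$d$-frame} if $|W_x|\geq\frac d8$ for each $x\in Q_1\cup Q_2$, and
\[
\frac1{\capa(Q_1)}+\frac1{\capa(Q_2)}\leq\frac2d .
\]

\begin{theorem}\label{th:Frame}
Every weighted graph with $d(R,w)\geq d>0$ has a $d$-frame.
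\end{theorem}

This is best possible whenever $R$ is a single edge, and also when $R$ is a triangle with equal weights.

\begin{proof}
Deleting a vertex $x$ with $s(x)<\frac d2$ increases $\sum_v w(v)(s(v)-d)$. Thus we may assume that $s(x)\geq\frac d2$ for every $x$. For each edge $xy$, let
\[
\sigma(xy):=\frac2d-\frac1{s(x)}-\frac1{s(y)}\qquad\text{and}\qquad c(xy):=|N_x\cap N_y| .
\]
Then
\begin{equation}\label{eq:Total}
\sum_{xy\in E(R)}w(x)w(y)\sigma(xy)=\frac1d\sum_x w(x)s(x)-\sum_x w(x)\geq0 .
\end{equation}
Say that $xy$ is \emph{good} if $\sigma(xy)\geq0$. By \eqref{eq:Total}, some edge is good. Suppose that there is no $d$-frame.

Consider a good edge $xy$ with $s(x)\leq s(y)$. Let $a:=\min\{s(x),d\}$. Then $a>\frac d2$, so we can define $b$ by $\frac1a+\frac1b=\frac2d$. Either $a=b=d\leq s(x)$, or $a=s(x)$ and $b\leq s(y)$. In both cases
\begin{equation}\label{eq:ab}
\tfrac d2<a\leq d\leq b\qquad\text{and}\qquad s(y)-b\geq s(x)-a\geq0 .
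\end{equation}
Two sets of measure $\frac a4$ give capacity $a$. Sets of measures $\frac a4$ and $b-\frac{3a}4$ give capacity
\[
b-\tfrac a2+\sqrt{a\big(b-\tfrac{3a}4\big)}\geq b .
\]
Moreover $b-\frac{3a}4\geq\frac a4\geq\frac d8$. We use these facts in the next claim without further comment.

\begin{claim}\label{cl:Edge}
With this notation:
\begin{enumerate}
\item[(i)] $|N_x\cup N_y|<a+b$, and $xy$ is in a triangle;
\item[(ii)] $xy$ is in no $K_4$;
\item[(iii)] $c(xy)>\frac12s(x)$.
\end{enumerate}
\end{claim}

\begin{proof}
If $|N_x\cup N_y|\geq a+b$, then there are disjoint sets $W_x\subseteq N_x$ and $W_y\subseteq N_y$ of measures $a$ and $b$, and $\{x\},\{y\}$ is a $d$-frame. Thus $|N_x\cup N_y|<a+b\leq s(x)+s(y)$, which proves (i).

Suppose that $\{x,y,z,z'\}$ is a $4$-clique. Since $s(z),s(z')\geq\frac a2$ and $s(x)\geq a$, we can choose disjoint sets $W_z,W_{z'},W_x$ in this order, each of measure $\frac a4$. Since $s(y)\geq b$, there remains a set $W_y$ of measure $b-\frac{3a}4$. Then $\{x,z\},\{y,z'\}$ is a $d$-frame. This proves (ii).

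Suppose that (iii) fails. Then $|N_x\setminus N_y|\geq\frac a2$, and by \eqref{eq:ab},
\[
|N_y\setminus N_x|=|N_x\setminus N_y|+s(y)-s(x)\geq b-\tfrac a2 .
\]
Let $z$ be a common neighbour of $x$ and $y$. By (ii), $N_z$ is the union of $N_z\setminus N_y$ and $N_z\setminus N_x$. So one of these two sets has a subset $W_z$ of measure $\frac a4$.

\textbf{Case 1.} $W_z\subseteq N_z\setminus N_y$: Let $W_y:=N_y$, and choose $W_x\subseteq N_x\setminus(N_y\cup W_z)$ of measure $\frac a4$. Then $\{x,z\},\{y\}$ is a $d$-frame.

\textbf{Case 2.} $W_z\subseteq N_z\setminus N_x$: Let $W_x:=N_x$, and choose $W_y\subseteq N_y\setminus(N_x\cup W_z)$ of measure $b-\frac{3a}4$. Then $\{x\},\{y,z\}$ is a $d$-frame.
\end{proof}

\begin{claim}\label{cl:Triangle}
If a triangle $xyz$ contains a good edge, then
\[
\Sigma(xyz):=\frac{\sigma(xy)}{c(xy)}+\frac{\sigma(xz)}{c(xz)}+\frac{\sigma(yz)}{c(yz)}<0 .
\]
\end{claim}

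\begin{proof}
Label the vertices so that $s(z)\leq s(x)\leq s(y)$. Then $xy$ maximises $\sigma$ in the triangle, so $xy$ is good and Claim~\ref{cl:Edge} applies to it. Scaling $d$ and all the weights by a common factor, we may assume that $s(x)=1$. Let
\[
r:=s(z),\quad s:=s(y),\quad c:=c(xy),\quad p:=c(xz),\quad q:=c(yz).
\]
By Claim~\ref{cl:Edge}, $c>\frac12$ and $N_x\cap N_y\cap N_z=\varnothing$. In particular, $p+q\leq r$.

Let $W_z:=N_z$. Cut $N_x\cap N_y$ into two halves. Let $W_x$ consist of one half together with $N_x\setminus(N_y\cup N_z)$, and let $W_y$ consist of the other half together with $N_y\setminus(N_x\cup N_z)$. These three sets are disjoint. We have $|W_x|=1-p-\frac c2$ and $|W_y|=s-q-\frac c2$, and both numbers are at least $\frac c2>\frac14\geq\frac d8$. Hence
\[
\capa(\{x,y\})\geq|W_x|+|W_y|+c=1+s-p-q\geq B,\qquad\text{where }B:=1+s-r .
\]
Since $\{z\},\{x,y\}$ is not a $d$-frame, $\frac2d<\frac1r+\frac1B$. That is,
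\[
\sigma(xy)<\frac{1-r}r-\frac{1-r}{sB},\qquad
\sigma(xz)<-\frac{s-r}B,\qquad
\sigma(yz)<-\frac{1-r}{sB} .
\]
Since $\sigma(xy)\geq0$ and $c>\frac12$,
\begin{equation}\label{eq:Sigma}
\Sigma(xyz)<\frac{2(1-r)}r-\frac{2(1-r)}{sB}-\frac{s-r}{Bp}-\frac{1-r}{sBq} .
\end{equation}
If $r<\frac12$ then $s(x)>2s(z)\geq d$. In that case $a=b=d$, and Claim~\ref{cl:Edge}(i) gives $s<2d\leq4r$. Thus $r\geq\frac12$ or $s\leq4r$. By Lemma~\ref{lem:Technical} in Appendix~\ref{app}, the right-hand side of \eqref{eq:Sigma} is at most $0$.
\end{proof}

Let $\mathcal T$ be the set of triangles that contain a good edge. It is non-empty by Claim~\ref{cl:Edge}(i). For an edge $xy$, let $\theta(xy)$ be the sum of $w(z)/c(xy)$ over all $z$ with $xyz\in\mathcal T$. Then $0\leq\theta(xy)\leq1$, and $\theta(xy)=1$ if $xy$ is good. By Claim~\ref{cl:Triangle},
\begin{align*}
0>\sum_{xyz\in\mathcal T}w(x)w(y)w(z)\,\Sigma(xyz)
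&=\sum_{xy\in E(R)}w(x)w(y)\theta(xy)\sigma(xy)\\
&\geq\sum_{xy\in E(R)}w(x)w(y)\sigma(xy),
\end{align*}
which contradicts \eqref{eq:Total}.
\end{proof}

\section{Small Host Graphs}\label{sec:Small}

In this section we treat host graphs whose connectivity is linear in their order. In such a graph a few edges of $H$ can always be dealt with greedily.

\begin{lemma}\label{lem:Greedy}
Let $G$ be a graph with $n$ vertices and connectivity at least $\gamma n>0$. Let $S$ be a set of at most $\frac{\gamma}4n$ vertices. Then any $k\leq\frac{\gamma^2}{24}n$ pairs of vertices in $S$ can be joined by internally disjoint paths, with interiors disjoint from $S$, that have at most $\frac{6k}\gamma$ internal vertices in total.
\end{lemma}

\begin{proof}
Join the pairs one at a time by paths with at most $\frac6\gamma$ vertices. When we reach a pair $u,v$, delete $S\setminus\{u,v\}$ and the interiors of the earlier paths. At most $\frac\gamma2n$ vertices are deleted, so what remains is connected and has minimum degree at least $\frac\gamma2n$. Let $P$ be a shortest $u$--$v$ path in it. Each remaining vertex has at most three neighbours on $P$. Thus $|P|\cdot\frac\gamma2n\leq3n$, as required.
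\end{proof}

It is known that graphs of bounded VC-dimension have regular partitions with almost all densities close to $0$ or $1$; see \cite{LS}. For $F$-free graphs this can fail, but the next proof shows that it fails only in the presence of a large, almost complete subgraph.

\begin{theorem}\label{th:Small}
For every bipartite graph $F$ and $\gamma\in(0,1)$ there is a constant $C_0$ with the following property. Let $G$ be an $F$-free graph with $n$ vertices and connectivity at least $\gamma n$. Let $H$ be a graph with $|H|\leq n/C_0$ and $\E{H}\leq n/\gamma$. If $d(G)\geq\beta(H)+\gamma n$, or if $F$ is complete bipartite, then $G$ contains an $H$-subdivision.
\end{theorem}

\begin{proof}
Let $f:=|F|$ and $\eta:=\gamma^4/10^4$ and $\zeta:=\eta^{f^2}/(2f^2)$. Let $\delta$ be given by Theorem~\ref{th:Rodl} for $F$ and $\zeta$, and let $\xi:=\delta^2\zeta$. Thus $\xi\leq\zeta\leq\eta$. The regularity lemma gives a partition $V_0,V_1,\dots,V_m$ of $V(G)$ with $|V_0|\leq\xi n$ and $|V_1|=\dots=|V_m|=\ell$, in which all but at most $\xi m^2$ pairs $(V_i,V_j)$ with $1\leq i<j\leq m$ are $\xi$-regular. Here $m\geq1/\eta$, and $m$ is bounded in terms of $F$ and $\gamma$. We take $C_0$ large in terms of these constants. Note that $n\geq C_0$. In particular, $\delta\ell\geq\max\{2|H|,1/\zeta\}$.

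First suppose that some set $X$ of at least $2|H|$ vertices spans at most $\eta\binom{|X|}2$ non-edges. A random injection of $V(H)$ into $X$ sends at most $\eta n/\gamma$ edges to non-edges, in expectation. Fix an injection that achieves this, and apply Lemma~\ref{lem:Greedy} to those edges. This gives an $H$-subdivision. Now assume that there is no such $X$. By Theorem~\ref{th:Rodl}, each $V_i$ with $i\geq1$ contains a set $X_i$ of at least $\delta\ell$ vertices that spans at most $\zeta\binom{|X_i|}2$ edges.

\begin{claim}\label{cl:ZeroOne}
No $\xi$-regular pair $(V_i,V_j)$ has density in $[\eta,1-\eta]$. If $F$ is complete bipartite, then no such pair has density in $[\eta,1]$.
\end{claim}

\begin{proof}
Suppose that $(V_i,V_j)$ is $\xi$-regular, with density $p$ in the stated interval. For all $S\subseteq X_i$ and $T\subseteq X_j$, the number of edges between $S$ and $T$ differs from $p|S||T|$ by at most $\xi\ell^2\leq\zeta|X_i||X_j|$. Let $A,B$ be the sides of $F$. Map the vertices of $A$ to $X_i$ and those of $B$ to $X_j$, uniformly and independently. By the counting lemma, the probability that all adjacencies and non-adjacencies between $A$ and $B$ are preserved is at least
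\[
p^{\E{F}}(1-p)^{|A||B|-\E{F}}-|A||B|\zeta\geq\eta^{f^2}-\tfrac14f^2\zeta>f^2\zeta .
\]
The probability that two vertices on the same side of $F$ have equal or adjacent images is at most $\binom f2\cdot2\zeta\leq f^2\zeta$. Hence $G$ contains an induced copy of $F$, a contradiction.
\end{proof}

Let $R$ be the graph on $\{1,\dots,m\}$ in which $ij$ is an edge if $(V_i,V_j)$ is $\xi$-regular with density greater than $1-\eta$. Give each vertex weight $\ell$, and let $d:=d(R,w)$. Every edge of $G$ not represented in $R$ meets $V_0$, or lies inside a part, or in an irregular pair, or in a pair of density less than $\eta$. There are at most $(\xi+\frac\eta2+\xi+\frac\eta2)n^2\leq3\eta n^2$ such edges. Hence
\[
n\geq d\geq d(G)-6\eta n>0 .
\]
If $F$ is complete bipartite, then $R$ has no edges by Claim~\ref{cl:ZeroOne}, which is a contradiction. So we may assume that $d(G)\geq\beta(H)+\gamma n$, and thus $d\geq\beta(H)+\frac\gamma2n$.

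By Theorem~\ref{th:Frame}, $R$ has a $d$-frame $Q_1,Q_2$ with sets $W_x$. Let $Q:=Q_1\cup Q_2$ and $a_i:=\capa(Q_i)$ and $g_x:=|W_x|$. Thus $g_x\geq\frac d8\geq\frac\gamma{16}n$. Rounding down in each interval, we obtain disjoint vertex sets
\[
Y_x\subseteq\bigcup_{j\in N_R(x)}V_j\qquad\text{with}\qquad|Y_x|\geq g_x-m\qquad(x\in Q).
\]

We now partition $H$. Let $\lambda:=1-\frac\gamma4$. The harmonic mean of $\lambda a_1$ and $\lambda a_2$ is at least $\lambda d\geq d-\frac\gamma4n>\beta(H)$. By Lemma~\ref{lem:Beta}(a), $V(H)$ has a partition into two parts, where the $i$-th part spans at most $\lambda a_i+1$ edges. If $|Q_i|=2$, split the $i$-th part using Lemma~\ref{lem:Split} with probabilities $\sqrt{g_x/a_i}$ for $x\in Q_i$. We obtain a partition $(U_x:x\in Q)$ of $V(H)$ such that
\begin{equation}\label{eq:Demand}
e(U_x)\leq\lambda g_x+1+3\sqrt{\E{H}\,|H|}
\leq g_x-\frac{\gamma^2}{64}n+1+\frac{3n}{\sqrt{\gamma C_0}}
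\leq g_x-\frac{\gamma^2}{100}n .
\end{equation}

There are at most $\eta\ell n$ non-edges between $V_x$ and $Y_x$. So the set $Z_x$ of vertices in $V_x$ with at most $2\eta n$ non-neighbours in $Y_x$ has size at least $\frac\ell2\geq|H|$. Map each $U_x$ into $Z_x$ by an independent random injection. Since $Q$ is a clique in $R$, an edge of $H$ between different parts is sent to a non-edge with probability at most $4\eta$. Fix injections for which this happens to at most $4\eta n/\gamma$ edges. By Lemma~\ref{lem:Greedy}, these edges can be represented by paths with at most $24\eta n/\gamma^2$ internal vertices in total.

It remains to represent the edges inside each $U_x$. The number of common neighbours in $Y_x$ of two vertices in $Z_x$ that are not yet used is at least
\[
g_x-m-4\eta n-|H|-\frac{24\eta}{\gamma^2}n\geq g_x-\frac{\gamma^2}{100}n .
\]
By \eqref{eq:Demand}, we can greedily give each edge inside $U_x$ its own subdivision vertex in $Y_x$. Since the sets $Y_x$ are disjoint, this completes an $H$-subdivision.
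\end{proof}

\section{Large Host Graphs}\label{sec:Large}

In this section we prove that a dense graph with no $H$-subdivision has a small subgraph of almost the same average degree. No induced subgraph is forbidden here.

\begin{theorem}\label{th:Reduction}
For every $\eps\in(0,1)$ there is a constant $K\geq1$ with the following property. Let $H$ be a graph, and let $d\geq\max\{\eps\E{H},K|H|\}$. Then every graph with average degree at least $d$ contains an $H$-subdivision, or a subgraph with at most $Kd$ vertices and average degree at least $(1-\eps)d$.
\end{theorem}

We route the paths of the subdivision through a highly connected minor. The next lemma adapts an argument of Robertson and Seymour \cite{RS13} for complete minors.

\begin{lemma}\label{lem:Link}
Let $k\geq1$, let $J$ be a $12k$-connected graph, and fix a $J$-model in a graph $G$. Let $X$ be a set of $2k$ vertices of $G$. Suppose that every separation $(A,B)$ such that $X\subseteq A$ and $B\setminus A$ contains a branch set has order at least $2k$. Then $X$ is linked.
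\end{lemma}

\begin{proof}
We use induction on $|G|$. Call a separation $(A,B)$ \emph{relevant} if $X\subseteq A$ and $B\setminus A$ contains a branch set, and \emph{tight} if it is relevant and has order $2k$. For example, $(X,V(G))$ is tight. If $(A,B)$ is tight then, by the connectivity of $J$, every branch set that avoids $A\cap B$ lies in $B\setminus A$. Given two tight separations, some branch set avoids both separators. So both corners are relevant, and hence both are tight. Therefore there is a tight separation $(A^*,B^*)$ such that $A\subseteq A^*$ for every tight $(A,B)$.

Suppose that some edge $vw$ inside a branch set has an end outside $A^*$. Then $X$ still has $2k$ vertices in $G/vw$, and the model survives. A relevant separation of order less than $2k$ in $G/vw$ would give a tight separation $(A,B)$ of $G$ with $v,w\in A\cap B\subseteq A^*$, which is impossible. By induction $X$ is linked in $G/vw$, and hence in $G$.

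Now assume that there is no such edge. Then each branch set in $B^*\setminus A^*$ is a single vertex. Let $T$ be the set of these vertices. The graph $G[T]$ has a spanning subgraph obtained from $J$ by deleting at most $2k$ vertices, so it is $10k$-connected. A separation $(A,B)$ of order less than $2k$ with $X\subseteq A$ and $T\subseteq B$ would be relevant. So, by Menger's theorem, there are $2k$ disjoint $X$--$T$ paths, each meeting $T$ only in its last vertex. By Theorem~\ref{th:TW}, their ends are linked in $G[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Reduction}]
Let $M:=\frac2\eps+3$ and $L:=\lceil2M/\eps\rceil$, and let $K$ be large in terms of $\eps$. Let $k:=\E{H}$; we may assume that $k\geq1$. Let $G_0$ be a graph with average degree at least $d$ such that
\begin{equation}\label{eq:NoSmall}
\text{each subgraph with average degree at least $(1-\eps)d$ has more than $Kd$ vertices.}
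\end{equation}
We will find an $H$-subdivision in $G_0$.

Let $G$ be a minimal subgraph of $G_0$ with $|G|\geq Ld$ and $2\E{G}>d(|G|-Md)$. (The graph $G_0$ itself has these properties.) Then $d(G)>(1-\frac\eps2)d$, so $n:=|G|>Kd$ by \eqref{eq:NoSmall}. By minimality, $G$ has minimum degree greater than $\frac d2$. Moreover,
\begin{equation}\label{eq:NoCut}
\text{no separation $(A,B)$ of $G$ of order at most $Md$ has $|A|,|B|\geq Ld$.}
\end{equation}
Indeed, $G[A]$ and $G[B]$ would be proper subgraphs, and minimality would give $2\E{G}\leq d(|A|+|B|-2Md)\leq d(n-Md)$.

We first set aside a few candidates for each branch vertex.

\begin{claim}\label{cl:Pool}
There are disjoint sets $P_u\subseteq V(G)$, for $u\in V(H)$, such that $|P_u|\leq4L$ and $|N(P_u)|\geq Ld$.
\end{claim}

\begin{proof}
Build the sets in turn, one vertex at a time. Let $P$ be the set of all vertices chosen so far, so that $|P|\leq4L|H|\leq\frac d8$. Suppose that the current set $P_u$ has neighbourhood $U$ with $|U|<Ld$. It suffices to find a vertex outside $P$ with at least $\frac d4$ neighbours outside $U$. If there is none, then every vertex outside $P$ has degree less than $(L+1)d$, and has at least $\frac d8$ neighbours in $U\setminus P$. Hence $(n-|P|)\frac d8\leq Ld\cdot(L+1)d$, which contradicts $n>Kd$.
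\end{proof}

Let $P:=\bigcup_uP_u$ and $G':=G-P$. Since $|P|\leq4Ld/K$, we have $d(G')\geq d(G)-2|P|\geq(1-\frac{2\eps}3)d$. Let $\alpha:=1-\frac\eps3$, so that $\alpha\,d(G')\geq(1-\eps)d$. By \eqref{eq:NoSmall} and Theorem~\ref{th:WY}, $G'$ has a minor with average degree at least $c_\alpha d\sqrt{K/3}$. By Theorem~\ref{th:Mader}, and since $K$ is large, $G'$ has a minor $J$ with connectivity at least $20Ld$. Fix a $J$-model in $G'$.

Let $\theta:=2k+\lceil d\rceil$. Then $\theta+|P|\leq Md\leq Ld$. In particular, $J$ is $12k$-connected. Say that a separation $(A,B)$ of $G'$ is \emph{oriented} if it has order less than $\theta$ and $B\setminus A$ contains a branch set. In that case $B\setminus A$ contains every branch set that avoids $A\cap B$. For $X\subseteq V(G')$, let $\rho(X)$ be the least order of an oriented separation $(A,B)$ with $X\subseteq A$, and let $\rho(X):=\theta$ if there is none.

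We check that $\rho$ is the rank function of a matroid, as in the theory of tangles \cite{RS10}. It is clearly monotone, and the separation $(X,V(G'))$ shows that $\rho(X)\leq|X|$. Given two oriented separations, some branch set avoids both separators, so each corner is oriented or has order at least $\theta$. Hence
\[
\rho(X\cap X')+\rho(X\cup X')\leq\rho(X)+\rho(X')
\]
whenever $\rho(X),\rho(X')<\theta$. In the remaining case this inequality follows from monotonicity.

Next, $\rho(N(P_u)\setminus P)=\theta$ for each $u\in V(H)$. Otherwise there is an oriented separation $(A,B)$ with $N(P_u)\subseteq A\cup P$. Then $(A\cup P,B\cup P)$ is a separation of $G$ of order at most $Md$, with $|A\cup P|\geq Ld$ and $|B|\geq|J|-\theta\geq Ld$. This contradicts \eqref{eq:NoCut}.

We now build an independent set $X$ of the matroid, starting from the empty set and treating the vertices $u$ of $H$ in turn. Throughout, $|X|\leq2k$. By submodularity,
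\[
\sum_{y\in P_u}\Big(\rho\big(X\cup(N(y)\setminus P)\big)-\rho(X)\Big)\geq\theta-2k\geq d .
\]
So the term of some vertex $y_u\in P_u$ is at least $\frac d{4L}\geq|H|$. Hence we can add to $X$ a set $X_u$ of $\deg_H(u)$ new vertices from $N(y_u)\setminus P$, keeping $X$ independent.

At the end, $\rho(X)=|X|=2k$. By Lemma~\ref{lem:Link}, $X$ is linked in $G'$. Split $X$ into pairs, one for each edge $uv$ of $H$, consisting of a vertex of $X_u$ and a vertex of $X_v$. The resulting disjoint paths avoid $P$, so they extend to an $H$-subdivision with branch vertices $y_u$.
\end{proof}

\section{Hereditary Classes}\label{sec:Hereditary}

We now combine Theorems~\ref{th:Small} and \ref{th:Reduction}.

\begin{proof}[Proof of Theorem~\ref{th:Main}]
We may assume that $\eps<1$. Let $\eps':=\frac\eps{12}$, and let $K$ be given by Theorem~\ref{th:Reduction} for $\eps'$. Let $\gamma:=\eps'/K$, and let $C_0$ be given by Theorem~\ref{th:Small} for $F$ and $\gamma$. Put $C:=\max\{K,2C_0,1/\eps'\}$.

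Let $\beta:=0$ if $F$ is complete bipartite, and $\beta:=\beta(H)$ otherwise. Let $d:=\beta+\eps\E{H}+C|H|$. By Lemma~\ref{lem:Beta}(b), $d\geq(1+\frac\eps2)\beta$, and so $\beta\leq(1-4\eps')d$.

Suppose that $G$ is an $F$-free graph with average degree at least $d$ and no $H$-subdivision. By Theorem~\ref{th:Reduction}, $G$ has a subgraph with at most $Kd$ vertices and average degree at least $(1-\eps')d$. Apply Theorem~\ref{th:Mader} to it with $k=\lfloor\eps'd\rfloor$. We obtain a subgraph $G'$ with connectivity at least $\eps'd$ and with
\[
d(G')\geq(1-3\eps')d\geq\beta+\eps'd .
\]
We may assume that $G'$ is induced, and hence $F$-free. Its order $n$ satisfies $\frac d2\leq n\leq Kd$. Thus $\eps'd\geq\gamma n$ and $\E{H}\leq d/\eps\leq n/\gamma$ and $|H|\leq d/C\leq n/C_0$. By Theorem~\ref{th:Small}, $G'$ contains an $H$-subdivision, a contradiction.
\end{proof}

Theorem~\ref{th:Main} and the definition of $\beta(H)$ imply:

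\begin{corollary}\label{cor:Formula}
Let $\mathcal G$ be a hereditary class that omits some bipartite graph. Then, as $d(H)\to\infty$,
\[
d_{\mathcal G}(H)=
\begin{cases}
\beta(H)+o(\E{H})&\text{if $\mathcal G$ contains all complete bipartite graphs,}\\
o(\E{H})&\text{otherwise.}
\end{cases}
\]
\end{corollary}

By Lemma~\ref{lem:Beta}(c), it follows that $d_{\mathcal G}(H)\leq(\frac14+o(1))\E{H}$ in every such class. Complete graphs $H$ show that the factor $\frac14$ is best possible.

For classes that contain all bipartite graphs we recall \L uczak's example. Let $G_n$ be the random bipartite graph with two sides of size $n=\Theta(t^2)$ and edge probability $\frac34$. There are $e^{O(t\log t)}$ ways to choose sets $S$ and $T$ of at most $2t$ vertices on opposite sides. By Hoeffding's inequality, with high probability each such pair spans at most $\frac34|S||T|+t^{7/4}$ edges, and $d(G_n)=(\frac34+o(1))n$. Fix a graph $G_n$ with these properties.

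\begin{proof}[Proof of Theorem~\ref{th:Trichotomy}]
Parts (a) and (b) follow from Corollary~\ref{cor:Formula} and \eqref{eq:BetaKt}. For (c), consider a $K_t$-subdivision in $G_n$ with $xt$ branch vertices on one side. A pair on the same side needs at least one internal vertex, and a non-adjacent pair on opposite sides needs at least two. Hence
\[
2n\geq\Big(\frac{x^2+(1-x)^2}2+\frac{x(1-x)}2-o(1)\Big)t^2\geq\big(\tfrac38-o(1)\big)t^2 .
\]
So, for a suitable $n=(\frac3{16}-o(1))t^2$, the graph $G_n$ has no $K_t$-subdivision and has average degree $(\frac9{64}-o(1))t^2$.
\end{proof}

\begin{corollary}\label{cor:Ktt}
A hereditary class $\mathcal G$ satisfies $d_{\mathcal G}(K_{t,t})=o(t^2)$ if and only if it omits some bipartite graph.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:Beta}(b), $\beta(K_{t,t})\leq4t$. So one direction follows from Corollary~\ref{cor:Formula}. For the other direction, let $n:=\lfloor t^2/10\rfloor$. Any $2t$ vertices of $G_n$ span at most $(\frac34+o(1))t^2$ edges. Thus a $K_{t,t}$-subdivision would need at least $(\frac14-o(1))t^2>2n$ internal vertices.
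\end{proof}

\section{Open Problems}

The main open problem is still whether $d(t)=(\frac9{64}+o(1))t^2$. If so, Theorem~\ref{th:Trichotomy} would show that $0$, $\frac18$ and $\frac9{64}$ are the only constants attained by hereditary classes. Theorem~\ref{th:Reduction} applies to the general problem without change. What is missing is a version of Theorem~\ref{th:Frame} in which edges carry arbitrary densities. In that setting a positive proportion of the edges of $H$ between different parts must also be subdivided, and their paths compete with the sets $W_x$ for space.

Both Theorem~\ref{th:Main} and the conjectured value of $d(t)$ suggest that bipartite host graphs are always the hardest ones.

\begin{conjecture}
Let $\mathcal A$ be the class of all graphs, and let $\mathcal B$ be the class of bipartite graphs. Then $d_{\mathcal A}(H)=d_{\mathcal B}(H)+o(\E{H})$ as $d(H)\to\infty$.
\end{conjecture}

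Finally, the regularity lemma makes our error terms very weak. Is it true that $d_{\mathcal G}(K_t)=\frac18t^2+O(t^{2-c})$ for some $c=c(\mathcal G)>0$, for every class $\mathcal G$ in Theorem~\ref{th:Trichotomy}(b)?

\appendix
\section{A Technical Inequality}\label{app}

\begin{lemma}\label{lem:Technical}
Let $0<r\leq1\leq s$, and let $p,q>0$ with $p+q\leq r$. Let $B:=1+s-r$. If $r\geq\frac12$ or $s\leq4r$, then
\[
\frac{2(1-r)}r-\frac{2(1-r)}{sB}-\frac{s-r}{Bp}-\frac{1-r}{sBq}\leq0 .
\]
\end{lemma}

\begin{proof}
Let $\delta:=1-r$, so that $B=s+\delta$. By the Cauchy--Schwarz inequality, and since $\frac{s-r}s\geq\delta$,
\[
r\Big(\frac{s-r}p+\frac\delta{sq}\Big)\geq\Big(\sqrt{s-r}+\sqrt{\delta/s}\Big)^2\geq s-r+\frac\delta s+2\delta .
\]
So $Br$ times the expression in the lemma is at most
\[
2\delta(s+\delta)-\frac{2\delta r}s-(s-r)-\frac\delta s-2\delta
=(s-r)(1-2r)-\frac{(1-r)(1+2r)}s .
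\]
If $r\geq\frac12$, this is clearly at most $0$. If $r<\frac12$ then $s\leq4r$, and
\[
s(s-r)(1-2r)\leq12r^2(1-2r)\leq\tfrac49<1\leq(1-r)(1+2r),
\]
so it is at most $0$ in this case as well.
\end{proof}

\end{document}
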